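\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\spec}{sp}

\newcommand{\kbar}{{\bar{k}}}
\newcommand{\Xbar}{\bar{X}}
\newcommand{\Adele}{\mathbf{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Gm}{\mathbb{G}_\mathrm{m}}
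\newcommand{\fo}{\mathfrak{o}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\mmu}{\boldsymbol{\mu}}
\renewcommand{\H}{\mathrm{H}}
\newcommand{\R}{\mathrm{R}}
\newcommand{\QZ}{\QQ/\ZZ}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\sY}{\mathcal{Y}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\dual}[1]{{#1}^\vee}

\title[Bright's theorem on obstructions in families]{A short proof of Bright's theorem on obstructions to the Hasse principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bright showed that, in a suitable family of varieties over a number field, almost no member has a Brauer--Manin obstruction to the Hasse principle. We give a short proof, which treats one ordinary Brauer class at a time on the fibre square of the family.
\end{abstract}

\maketitle

\section{Introduction}

This article gives a new proof of a theorem of Bright~\cite{Bright} on the frequency of Brauer--Manin obstructions in a family. We start with the terminology, for which~\cite{CTS} is a general reference. Let $F$ be a smooth, projective, geometrically integral variety over a number field $k$, and suppose that its set $F(\Adele_k)$ of adelic points is non-empty. Under Manin's pairing
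\[
F(\Adele_k) \times (\Br F/\Br k) \to \QZ, \qquad ((x_v),\alpha) \mapsto \sum_v \inv_v \alpha(x_v),
\]
a rational point is orthogonal to every class. A subgroup of $\Br F/\Br k$ is therefore said to \emph{obstruct the Hasse principle} if no adelic point is orthogonal to it.

Such obstructions are expected to be rare. For example, Colliot-Th\'el\`ene, Kanevsky and Sansuc~\cite{CTKS} showed that a diagonal cubic surface with cube-free integer coefficients has none as soon as some prime divides exactly one coefficient. Bright's theorem confirms the expectation for a large class of families.

To state it, order the points of $\PP^m(k)$ by the height $H(x_0:\dotsb:x_m)=\prod_v \max_i \|x_i\|_v$, formed with the normalised absolute values of $k$. A property holds for \emph{100\%} of a set $T \subset \PP^m(k)$ if, among the points of $T$ of height at most $B$, the proportion having the property tends to $1$ as $B \to \infty$. The density of a subset of $\PP^m(k)$ is defined using the same ordering.

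\begin{theorem}[Bright]\label{thm}
Let $X$ be a smooth, projective, geometrically integral variety over a number field $k$, equipped with a flat surjective morphism $\pi \colon X \to \PP^m_k$. Write $K$ for the function field of $\PP^m_k$, and assume that the geometric generic fibre $X_{\bar\eta}$ is connected and that $\Pic X_{\bar\eta}$ is torsion-free. Assume also that:
\begin{enumerate}
\item\label{locsol} $X(\Adele_k) \neq \emptyset$;
\item\label{codim1} over points of codimension $1$, the fibres of $\pi$ are geometrically integral;
\item\label{codim2} over points of codimension $2$, every fibre of $\pi$ has a geometrically reduced component, that is, one of multiplicity one;
\item\label{h1zero} $\H^1(k,\Pic \Xbar)=0$;
\item\label{brzero} $\Br \Xbar=0$;
\item\label{h2inj} the map $\H^2(k,\Pic \PP^m_\kbar) \to \H^2(k,\Pic \Xbar)$ has trivial kernel.
\end{enumerate}
Let $T$ be the set of $P \in \PP^m(k)$ such that $X_P$ is smooth and $X_P(\Adele_k) \neq \emptyset$. Then, for 100\% of $P \in T$, the specialisation of $\H^1(K,\Pic X_{\bar\eta})$ in $\Br X_P/\Br k$ does not obstruct the Hasse principle.
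\end{theorem}

The specialisation map is recalled in Section~\ref{sec:diff}. Bright combined Theorem~\ref{thm} with work of Harari~\cite{Harari} to control the full Brauer group of the fibres, and we recover this consequence too.

\begin{theorem}[Bright]\label{thm2}
If in addition $\Br X_{\bar\eta}=0$ then, for 100\% of $P \in T$, the group $\Br X_P/\Br k$ does not obstruct the Hasse principle.
\end{theorem}

The only earlier proof that we know is the one in~\cite{Bright}, which builds on the work of Bright, Browning and Loughran~\cite{BBL} on weak approximation. It has to overcome two difficulties. First, classes in $\H^1(K,\Pic X_{\bar\eta})$ need not come from the Brauer group of the generic fibre. This is handled by a theory of relative residue maps, with its own functoriality and purity theorems, developed in~\cite[Section~5]{BBL}. Second, a group can obstruct the Hasse principle although none of its cyclic subgroups does. To deal with this, Bright assembles the relative residues of the whole group into families of torsors, and finds points on all their twists over finite fields. The proof is completed by the results of~\cite{Bright:bad} on evaluation at primes of bad reduction, and by the large sieve.

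None of these tools is needed here. We remove the first difficulty by passing to the fibre square $X \times_{\PP^m} X$, and the second by a short argument about subsets of a finite Abelian group. The only result that we take from~\cite{Bright}, \cite{Bright:bad} or~\cite{BBL} is that $T$ has positive density, a statement about local solubility alone. Otherwise we use standard \'etale and Galois cohomology, the Lang--Weil estimate, and the equidistribution of $\PP^m(k)$ in congruence classes.

\begin{remark}
Theorems~\ref{thm} and~\ref{thm2} are proved with the same hypotheses and conclusions as in~\cite{Bright}. In the course of Bright's proof, the large sieve also bounds the number of exceptions to Theorem~\ref{thm} by $O(B^{m+1}/\log B)$. Our argument does not give a rate.
\end{remark}

Cohomology is \'etale or Galois cohomology, and $\Br$ means $\H^2(-,\Gm)$. A bar over a $k$-variety denotes base change to an algebraic closure $\kbar$, and $\fo$ is the ring of integers of $k$. For a finite Abelian group $A$ we put $\dual{A}=\Hom(A,\QZ)$. We assume $m \ge 1$, as both theorems are trivial otherwise.

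\section{Outline of the proof}\label{sec:outline}

Bright determines the image of the evaluation map at certain places. We shall only ask whether a class takes more than one value.

\begin{definition}
Let $F$ be as in the introduction. A class in $\Br F/\Br k$ is \emph{non-constant at} a place $v$ if a representative $\alpha \in \Br F$ satisfies $\alpha(x) \neq \alpha(y)$ for some $x,y \in F(k_v)$.
\end{definition}

This weak property is enough, provided that it holds at many places.

\begin{lemma}\label{lem:sum}
Suppose that $F(\Adele_k) \neq \emptyset$, and let $A \to \Br F/\Br k$ be a homomorphism from a finite Abelian group. If every non-zero element of $A$ is non-constant at $\#A$ or more places, then the map $F(\Adele_k) \to \dual{A}$ given by Manin's pairing is surjective.
\end{lemma}

\begin{proof}
Fix an adelic point $(y_v)$. For a finite set $S$ of places, let $\Sigma_S \subset \dual{A}$ be the image of the adelic points agreeing with $(y_v)$ outside $S$. Starting from $S=\emptyset$, we enlarge $S$ one place at a time, keeping $\#\Sigma_S > \#S$.

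Suppose that $\Sigma_S \neq \dual{A}$. The stabiliser of $\Sigma_S$ under translation is then a proper subgroup of $\dual{A}$, so it annihilates some non-zero $\alpha \in A$. As $\#S < \#A$, the class $\alpha$ is non-constant at some $v \notin S$. A suitable change of $y_v$ therefore translates $\Sigma_S$ by a character $\phi$ with $\phi(\alpha) \neq 0$. Hence $\Sigma_{S \cup \{v\}}$ contains the two distinct sets $\Sigma_S$ and $\Sigma_S+\phi$, and is strictly larger than $\Sigma_S$. The process must stop, and then $\Sigma_S=\dual{A}$.
\end{proof}

The use of the stabiliser is classical in additive combinatorics, as in Kneser's theorem. The description of the obstruction by a sum of subsets of $\dual{A}$ is used by Berg et al.~\cite[Section~3]{Berg}, following Colliot-Th\'el\`ene and Poonen. They prove a related bound on the number of places involved in a minimal obstruction given by an elementary Abelian $2$-group.

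We may now consider one class $\alpha$ at a time. Its specialisation $\alpha_P$ is defined only up to a constant, and it may be impossible to choose these constants algebraically in $P$. However, non-constancy concerns only the differences $\alpha_P(x)-\alpha_P(y)$, in which the constant cancels. These differences turn out to be the values $\beta(x,y)$ of a single Brauer class $\beta$ on an open subset of $X \times_{\PP^m} X$.

In Section~\ref{sec:diff} we construct $\beta$, by the familiar device of pulling a family back to itself to obtain a section, and we show that $\beta$ is ramified. This step replaces~\cite[Corollary~5.16]{BBL}. The use of $\R^2\pi_*\mmu_n$, and the insight that conditions~(\ref{codim1})--(\ref{h2inj}) force ramification, come from that article. In Section~\ref{sec:eval} we show that a ramified Brauer class takes non-zero values at many places on almost every fibre. The local calculation there is of the kind made by Serre~\cite{Serre:Br} and Harari~\cite[Th\'eor\`eme~2.1.1]{Harari}, and sieving modulo $\fp^2$ by equidistribution is as in Browning and Loughran~\cite{BL}. Theorem~\ref{thm} is deduced in Section~\ref{sec:proof}, and Theorem~\ref{thm2} in Section~\ref{sec:spec}.

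\section{Difference classes}\label{sec:diff}

Keep the hypotheses of Theorem~\ref{thm} and put $M=\Pic X_{\bar\eta}$. Since $M$ has no torsion, the Picard variety of $X_{\bar\eta}$ is trivial. So $M$ is free of finite rank and $\H^1(K,M)$ is finite. Fix a positive integer $n$ killing $\H^1(K,M)$. In this section, $\H^i(V)$ stands for $\H^i(V,\mmu_n)$, and we use without comment the Kummer sequence
\[
0 \to (\Pic V)/n \to \H^2(V) \to (\Br V)[n] \to 0.
\]

We first recall the specialisation map of~\cite[Section~4]{Bright}. Let $U \subset \PP^m_k$ be the dense open set over which $\pi$ is smooth. By smooth and proper base change, the sheaves $\R^i\pi_*\mmu_n$ are locally constant on $U$, with finite stalks, and their formation commutes with base change. On $U$ we have $\pi_*\mmu_n=\mmu_n$, and $\R^1\pi_*\mmu_n=0$ because $\H^1(X_{\bar\eta})=M[n]=0$. Put
\[
\sH=(\R^2\pi_*\mmu_n)|_U, \qquad \Gamma=\H^0(U,\sH)=\H^0(K,\H^2(X_{\bar\eta})).
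\]
For any $U$-scheme $V$, the Leray spectral sequence gives $\H^i(X_V)=\H^i(V)$ for $i \le 1$, and an exact sequence, functorial in $V$,
\begin{equation}\label{eq:leray}
0 \to \H^2(V) \to \H^2(X_V) \to \H^0(V,\sH) \to \H^3(V) \to \H^3(X_V).
\end{equation}
By a \emph{lift} of $\lambda \in \Gamma$ over $V$ we mean a class in $\H^2(X_V)$ mapping to $\lambda|_V$. A section $\sigma$ of $X_V \to V$ splits the maps $\H^i(V) \to \H^i(X_V)$. So, given $\sigma$, \emph{there is exactly one lift of $\lambda$ over $V$ that is killed by $\sigma^*$}.

Let $P \in T$. The obstruction to lifting $\lambda$ over $P$ lies in $\H^3(k)$, and it vanishes in every $\H^3(k_v)$ because $X_P(k_v) \neq \emptyset$. The map $\H^3(k) \to \prod_v \H^3(k_v)$ is injective~\cite[Theorem~I.4.10]{Milne:ADT}, so a lift exists. It is unique up to $\H^2(k)$, and taking its Brauer class defines a homomorphism
\[
\spec_P \colon \Gamma \to \Br X_P/\Br k.
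\]
The subgroup $\H^0(K,M/n)$ of $\Gamma$ fits into an exact sequence
\begin{equation}\label{eq:h1}
\H^0(K,M) \to \H^0(K,M/n) \to \H^1(K,M) \to 0,
\end{equation}
and by definition a class in $\H^1(K,M)$ is specialised by applying $\spec_P$ to a preimage. The subgroup of $\Br X_P/\Br k$ in Theorem~\ref{thm} is thus contained in $\spec_P(\Gamma)$.

It is convenient to discard the classes that come from line bundles on $\Xbar$. Put
\[
N=\Pic \Xbar/\pi^*\Pic \PP^m_\kbar, \qquad A=\coker\big(\H^0(k,N) \to \Gamma\big),
\]
the map being induced by the restriction $N \to M$. The group $A$ is finite. An element of $\H^0(k,N)$ restricts to an element of $\H^0(k,\Pic \Xbar_P)$, and this group equals $\Pic X_P$ because $X_P(\Adele_k) \neq \emptyset$. Hence $\spec_P$ factors through $A$.

Now let $Z \subset X$ be the open set on which $\pi$ is smooth, and put
\[
W=\pi(Z), \qquad Y=Z \times_W Z.
\]
The variety $Y$ is smooth over $\PP^m_k$. It contains $Y_U=X_U \times_U X_U$ as a dense open subset, so it is geometrically integral. The second projection $Y_U \to X_U$ is the base change of $\pi$ to $X_U$, and the diagonal is a section of it.

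\begin{definition}
The \emph{difference class} of $\lambda \in \Gamma$ is the lift $\tilde\beta_\lambda \in \H^2(Y_U)$ of $\lambda$ over $X_U$ that vanishes on the diagonal. Its image in $\Br Y_U$ is denoted by $\beta_\lambda$.
\end{definition}

For $V$ and $\sigma$ as above, the pull-back of $\tilde\beta_\lambda$ along
\begin{equation}\label{eq:univ}
X_V \to Y_U, \qquad x \mapsto (x,\sigma(\pi(x)))
\end{equation}
is a lift of $\lambda$ killed by $\sigma^*$. Take $P \in T$ and $V=\Spec k_v$, and let $\sigma$ be a point $y \in X_P(k_v)$. If $b$ is any lift of $\lambda$ over $P$, then by uniqueness this pull-back is $b-b(y)$. Therefore
\begin{equation}\label{eq:diff}
\beta_\lambda(x,y)=\spec_P(\lambda)(x)-\spec_P(\lambda)(y) \qquad \text{for all } x,y \in X_P(k_v).
\end{equation}

Recall that the Brauer group of a smooth variety injects into that of any dense open subset~\cite[Section~3.5]{CTS}. The geometric part of the proof is the following statement.

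\begin{proposition}\label{prop:ram}
If $\lambda \in \Gamma$ has non-zero image in $A$, then the image of $\beta_\lambda$ in $\Br \bar{Y}_U$ does not lie in $\Br \bar{Y}$.
\end{proposition}

We need two lemmas. The first is essentially a remark in the introduction to~\cite{Bright}.

\begin{lemma}\label{lem:N}
The group $N$ is torsion-free, and $\H^1(k,N)=0$.
\end{lemma}

\begin{proof}
By flatness and~(\ref{codim1}), every vertical prime divisor on $\Xbar$ is the pull-back of a divisor on $\PP^m_\kbar$. So $N$ is the Picard group of the generic fibre of $\Xbar \to \PP^m_\kbar$, which embeds in $M$ by Hilbert's Theorem~90. The map $\Pic \PP^m_\kbar \to \Pic \Xbar$ is injective, since $\pi^*\mathcal{O}(1)$ has positive degree on any curve not contracted by $\pi$. We thus have an exact sequence
\[
\H^1(k,\Pic \Xbar) \to \H^1(k,N) \to \H^2(k,\Pic \PP^m_\kbar) \to \H^2(k,\Pic \Xbar),
\]
and~(\ref{h1zero}) and~(\ref{h2inj}) give $\H^1(k,N)=0$.
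\end{proof}

\begin{lemma}\label{lem:sheaves}
Let $f \colon \bar{Z} \to \bar{W}$ be induced by $\pi$, and let $j \colon \bar{U} \to \bar{W}$ be the inclusion. Then $f_*\mmu_n=\mmu_n$ and $\R^1f_*\mmu_n=0$, and the restriction map $\R^2f_*\mmu_n \to j_*\sH$ is injective.
\end{lemma}

\begin{proof}
Being smooth and surjective, $f$ has sections \'etale-locally. So consider a variety $V$, \'etale over $\bar{W}$, with a section $\sigma$ of $Z_V \to V$. Let $V' \subset V$ be the inverse image of $\bar{U}$. We have $\H^i(Z_V)=\H^i(V) \oplus \ker \sigma^*$, and for $i>0$ the first summand disappears on sheafifying. It is therefore enough to show that a class $c \in \H^i(Z_V)$ with $\sigma^*c=0$ vanishes if $i \le 1$, or if $i=2$ and $c$ maps to zero in $\H^0(V',\sH)$.

In each case $c$ restricts to zero on $X_{V'}$, since by the Leray spectral sequence the restriction comes from $\H^i(V')$, and it is killed by $\sigma^*$. Now $X_{V'}$ is a dense open subset of the smooth variety $Z_V$. For $i \le 1$ this already gives $c=0$. For $i=2$ it shows that $c$ has trivial Brauer class, and then that $c$ is the class of a divisor supported on $Z_V \setminus X_{V'}$. By~(\ref{codim1}), such a divisor is pulled back from $V$. So $c$ comes from $\H^2(V)$, and $\sigma^*c=0$ gives $c=0$.
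\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ram}]
By Lemma~\ref{lem:sheaves}, the Leray spectral sequence for $f$ gives an exact sequence
\[
\H^2(\bar{W}) \to \H^2(\bar{Z}) \to \H^0(\bar{W},\R^2f_*\mmu_n) \to \H^3(\bar{W}).
\]
As $\pi$ is flat, $Z$ consists of the smooth points of the fibres. So $X \setminus Z$ has codimension at least $2$ by~(\ref{codim1}), and $\PP^m_k \setminus W$ has codimension at least $3$ by~(\ref{codim1}) and~(\ref{codim2}). Removing a closed set of codimension at least $c$ from a smooth $\kbar$-variety leaves $\H^i$ unchanged for $i \le 2c-2$; see~\cite[Lemma~VI.9.1]{Milne:EC}. Together with~(\ref{brzero}), this gives
\[
\H^2(\bar{W})=(\Pic \PP^m_\kbar)/n, \qquad \H^2(\bar{Z})=(\Pic \Xbar)/n, \qquad \H^3(\bar{W})=0.
\]
Hence $\H^0(\bar{W},\R^2f_*\mmu_n)=N/n$. By Lemma~\ref{lem:sheaves} this is a Galois submodule of $\H^0(\bar{W},j_*\sH)=\H^0(\bar{U},\sH)$.

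Suppose now that $\beta_\lambda$ extends to $\bar{Y}$. Since $\Pic \bar{Y} \to \Pic \bar{Y}_U$ is surjective, $\tilde\beta_\lambda$ then extends to a class in $\H^2(\bar{Y})$. Given an \'etale $V \to \bar{W}$ and a section $\sigma$ of $Z_V \to V$, the formula~\eqref{eq:univ} defines a morphism $Z_V \to \bar{Y}$. Pulling back along it gives a class in $\H^2(Z_V)$ that lifts $\lambda$ over the inverse image of $\bar{U}$. Thus the section $\lambda$ of $j_*\sH$ lies locally, and so globally, in the subsheaf $\R^2f_*\mmu_n$. In other words, $\lambda$ is a Galois-invariant element of $N/n$. By Lemma~\ref{lem:N} it comes from $\H^0(k,N)$, so its image in $A$ is zero.
\end{proof}

\section{Non-constancy of evaluation maps}\label{sec:eval}

The arithmetic part of the proof concerns a single ramified Brauer class, and does not depend on the way that $Y$ was constructed.

\begin{proposition}\label{prop:eval}
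Let $Y$ be a geometrically integral $k$-variety with a smooth morphism $g \colon Y \to \PP^m_k$, and let $Y^\circ \subset Y$ be a dense open subset. Let $\beta \in \Br Y^\circ$ be a class whose image in $\Br \bar{Y}^\circ$ does not lie in $\Br \bar{Y}$, and let $r \ge 1$. Then, for 100\% of $P \in \PP^m(k)$, there are at least $r$ places $v$ such that $\beta$ takes a non-zero value on $Y^\circ_P(k_v)$.
\end{proposition}

Here is the consequence for our family.

\begin{corollary}\label{cor:nonconst}
Let $\alpha \in A$ be non-zero and let $r \ge 1$. For all $P \in T$ outside a subset of $\PP^m(k)$ of density zero, $\spec_P(\alpha)$ is non-constant at $r$ or more places.
\end{corollary}

\begin{proof}
Represent $\alpha$ by $\lambda \in \Gamma$. By Proposition~\ref{prop:ram}, we may apply Proposition~\ref{prop:eval} to $\beta_\lambda$, with $Y^\circ=Y_U$. Now use~\eqref{eq:diff}.
\end{proof}

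To prove the proposition we use Schanuel's theorem with congruence conditions: for every non-zero ideal $\mathfrak{a} \subset \fo$, each fibre of the reduction map $\PP^m(k) \to \PP^m(\fo/\mathfrak{a})$ has density $1/\#\PP^m(\fo/\mathfrak{a})$. This is a case of Peyre's equidistribution theorem~\cite[Section~6.2]{Peyre}; see also~\cite[Section~3.1]{BL}.

\begin{proof}[Proof of Proposition~\ref{prop:eval}]
Let $d=\dim Y$ and let $n$ be a positive integer killing $\beta$. By purity for the Brauer group~\cite[Section~3.7]{CTS}, $\beta$ has non-zero residue along some prime divisor $E$ of $\bar{Y}$. Choose a finite Galois extension $L/k$ that contains the $n$th roots of unity and over which $E$ is defined. In the local ring of $Y_L$ at $E$, choose a uniformiser $t$, and then a unit $a$ such that the cyclic algebra $(a,t)_n$ has the same residue as $\beta$. Then $a|_E$ is not an $n$th power in $\kbar(E)$, and
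\begin{equation}\label{eq:symbol}
\beta=(a,t)_n+\gamma
\end{equation}
with $\gamma$ in the Brauer group of the local ring.

Take a small affine neighbourhood of the generic point of $E$ in $Y_L$, and spread it out to a scheme $\sY$ over $R=\fo_L[1/h]$, for a suitable multiple $h$ of $n$. We can arrange that:
\begin{itemize}
\item $g$ extends to an \'etale morphism $\sY \to \PP^m_R \times_R \mathbb{A}^{d-m}_R$ followed by the projection to $\PP^m_R$;
\item on $\sY$, the function $t$ is regular, $a$ is invertible and $\gamma$ is defined;
\item $\sE=\{t=0\}$ is smooth over $R$, and its generic fibre is dense and open in $E$;
\item $(\sY \setminus \sE)_L$ is contained in $Y^\circ_L$, and~\eqref{eq:symbol} holds on it.
\end{itemize}
Let $\fp$ be a prime of $k$ that splits completely in $L$ and has sufficiently large norm $q$. Fix a $k$-embedding $L \to k_\fp$; it maps $R$ into the completion $\fo_\fp$. Implied constants below do not depend on $\fp$.

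Every geometric component of the cover $z^n=a$ of $\sE_L$ has degree at least $2$, so there are at most $n/2$ of them. By the Lang--Weil estimate~\cite{LW}, the cover has at most $(n/2+o(1))q^{d-1}$ points over $\fo/\fp$, whereas $\sE$ has $(1+o(1))q^{d-1}$. A point of $\sE(\fo/\fp)$ at which $a$ is an $n$th power has $n$ preimages. Hence there are at least $q^{d-1}/3$ points at which $a$ is not an $n$th power. By smoothness, each of them has $q^d-q^{d-1}$ lifts to $\sY(\fo/\fp^2)$ with $t \neq 0$. Let $C_\fp$ be the set of all these lifts, so that $\#C_\fp \gg q^{2d-1}$, and put $\Omega_\fp=g(C_\fp)$. The first condition above shows that each fibre of $\sY(\fo/\fp^2) \to \PP^m(\fo/\fp^2)$ has $O(q^{2(d-m)})$ elements. Therefore
\[
\omega_\fp:=\frac{\#\Omega_\fp}{\#\PP^m(\fo/\fp^2)} \gg \frac{q^{2d-1}}{q^{2(d-m)}\,q^{2m}}=\frac{1}{q}.
\]

Suppose that $P \in \PP^m(k)$ reduces into $\Omega_\fp$. By Hensel's Lemma for the smooth morphism $g$, there is a point $y \in \sY(\fo_\fp)$ above $P$ that reduces into $C_\fp$. Then $t(y)$ is a uniformiser, so $y$ defines a point of $Y^\circ_P(k_\fp)$. Moreover $a(y)$ is a unit that is not an $n$th power modulo $\fp$, and $\gamma(y)$ lies in $\Br \fo_\fp=0$. So $\beta(y)=(a(y),t(y))_n \neq 0$.

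The primes that split completely in $L$ have positive density, so $\sum_\fp \omega_\fp$ diverges. Given $\varepsilon>0$, we can therefore choose disjoint finite sets $S_1,\dotsc,S_r$ of our primes with $\prod_{\fp \in S_i}(1-\omega_\fp)<\varepsilon$ for each $i$. By equidistribution, this product is the density of the points $P$ that reduce into $\Omega_\fp$ for no $\fp \in S_i$. Outside a set of density less than $r\varepsilon$, each $S_i$ thus supplies a place of the required kind. As $\varepsilon$ is arbitrary, the proposition follows.
\end{proof}

\section{Proof of Theorem~\ref{thm}}\label{sec:proof}

Apply Corollary~\ref{cor:nonconst}, with $r=\#A$, to each of the finitely many non-zero elements of $A$. Lemma~\ref{lem:sum} then shows that, for all $P \in T$ outside a subset of $\PP^m(k)$ of density zero,
\begin{equation}\label{eq:onto}
X_P(\Adele_k) \to \dual{A} \quad \text{is surjective.}
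\end{equation}
An adelic point mapping to $0$ is orthogonal to $\spec_P(\Gamma)$, and in particular to the specialisation of $\H^1(K,M)$.

It remains to see that a set of density zero in $\PP^m(k)$ accounts for 0\% of $T$. For this we quote the following result on local solubility.

\begin{theorem*}[{\cite[Theorem~1.3]{BBL}}]
Let $X \to \PP^m_k$ be a dominant quasi-projective morphism with geometrically integral generic fibre. If $X(\Adele_k) \neq \emptyset$, and each fibre over a point of codimension $1$ contains a geometrically integral open subscheme, then the points $P \in \PP^m(k)$ with $X_P(\Adele_k) \neq \emptyset$ have positive density.
\end{theorem*}

This applies by~(\ref{locsol}) and~(\ref{codim1}). The points outside $U$ have density zero, so $T$ has positive density, and Theorem~\ref{thm} is proved. \qed

\section{Bijectivity of specialisation}\label{sec:spec}

Statement~\eqref{eq:onto} also shows that $\spec_P$ is injective on $A$. Theorem~\ref{thm2} will therefore follow by comparing orders. The bound that we need is due to Harari~\cite[Th\'eor\`eme~3.5.1]{Harari}; we include the argument for completeness.

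\begin{lemma}\label{lem:harari}
Suppose that $\Br X_{\bar\eta}=0$. For all $P \in U(k)$ outside a set of density zero, the order of $\Br X_P/\Br k$ is at most $\#\H^1(K,M)$.
\end{lemma}

\begin{proof}
Choose a finite Galois extension $K'/K$, with group $G$, such that $\Pic X_{K'}=M$. Spread it out to a connected $G$-torsor $U'$ over a dense open subset of $U$; then $M=\Pic X_{U'}/\Pic U'$. By Hilbert's irreducibility theorem~\cite[Sections~9.2 and~13.1]{Serre:LMWT}, the fibre $U'_P$ is the spectrum of a field for 100\% of $P$. For such $P$, a $\kbar$-point of $U'_P$ determines a surjection $\Gal(\kbar/k) \to G$ and an equivariant restriction map $s \colon M \to \Pic \Xbar_P$.

Let $e \ge 1$. Since $\Br X_{\bar\eta}=0$, the map $M/e \to \R^2\pi_*\mmu_e$ of locally constant sheaves on $U'$ is an isomorphism at the generic point, and hence everywhere. So the composite
\[
M/e \to (\Pic \Xbar_P)/e \hookrightarrow \H^2(\Xbar_P,\mmu_e)
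\]
is bijective. It follows that $\Br \Xbar_P=0$ and that $s$ is an isomorphism modulo every $e$. Also $\Pic \Xbar_P$ is torsion-free, because $\R^1\pi_*\mmu_e$ vanishes on $U$ for all $e$, and so it is free of finite rank. Thus $s$ is an isomorphism. The Hochschild--Serre spectral sequence now gives
\[
\Br X_P/\Br k \hookrightarrow \H^1(k,\Pic \Xbar_P) \cong \H^1(G,M) \cong \H^1(K,M),
\]
the isomorphisms being given by inflation, since $M$ is torsion-free.
\end{proof}

By~\eqref{eq:h1}, the group $\H^1(K,M)$ is a subquotient of $A$. For 100\% of $P \in T$, both~\eqref{eq:onto} and the bound of Lemma~\ref{lem:harari} hold, and then the injection $\spec_P \colon A \to \Br X_P/\Br k$ must be a bijection. By~\eqref{eq:onto} once more, some adelic point of $X_P$ is orthogonal to the whole of $\Br X_P$. This proves Theorem~\ref{thm2}. \qed

\end{document}
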